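# The Cost of Exact Model-X Knockoffs

Claude

*Autonomous unpublished manuscript*

## Abstract

Model-X variable selection either tests each variable against conditional resamples, as in the conditional randomization test and its Pearson chi-squared variant (PCR), or draws one knockoff copy of all $p$ variables at once. A knockoff is informative only to the extent that it differs from the original. We determine how different an exactly valid knockoff can be when the covariate distribution is smooth. For every density whose logarithm has bounded Hessian, a new sampler gives exact knockoffs with mean squared displacement of order $p^{-2/3}$ per coordinate. This rate is optimal up to a logarithmic factor, even among log-concave densities with condition number arbitrarily close to one.

We also obtain the tradeoff with computation: with $Q\le e^{cp^{1/3}}$ evaluations of the log-density and its gradient, the optimal displacement is of order $(\log Q)/p$. In a sparse linear model, up to logarithms, the best knockoff filter therefore needs $p^{2/3}$ times as many observations as PCR in the worst case. The factor becomes $p$ if the knockoffs come from a general-purpose sampler that makes polynomially many evaluations.

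## 1 Introduction

Given covariates $X\in\mathbb R^p$ and a response $Y$, variable selection asks which of the hypotheses
$$H_j:\quad X_j\perp\!\!\!\perp Y\mid X_{-j},\qquad j\in[p],$$
are false. In the model-X framework of Candès et al. (2018), the law $\mu$ of $X$ is known and nothing is assumed about $Y\mid X$.

The conditional randomization test (CRT) compares $X_j$ with counterfeits drawn from its conditional law given $X_{-j}$. It needs many counterfeits to produce a small p-value. Javanmard and Mehrabi (2021) reduced this burden with the PCR test, which ranks groups of observations against a few counterfeits and aggregates the ranks.

Knockoffs (Barber and Candès, 2015; Candès et al., 2018) use one synthetic copy for all hypotheses. We call $\tilde X$ an *exact knockoff* for $X\sim\mu$ if exchanging $X_j$ and $\tilde X_j$ leaves the law of $(X,\tilde X)$ unchanged for every $j$. This symmetry gives finite-sample control of the false discovery rate. It is satisfied by the useless choice $\tilde X=X$, so power depends on how far $\tilde X$ can be moved. We measure this by the *displacement*
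$$d(X,\tilde X)=\frac1p\sum_{j=1}^p\mathbb E\big[(X_j-\tilde X_j)^2\wedge1\big].$$

### 1.1 Motivation and summary of contributions

For a Gaussian law with identity covariance, an independent copy is an exact knockoff. Displacement of order one remains possible when the covariance is well conditioned. One might therefore expect the loss of power from using knockoffs to be governed by the conditioning of the design, and the non-Gaussian case to be only a problem of finding good algorithms. We show that both expectations are false.

#### 1.1.1 Existence: the exponent $2/3$

Let $\mathcal P$ be the class of densities $e^{-V}$ on $\mathbb R^p$ with $V\in C^2$ and $\|\nabla^2V\|\le2$. Any other bound on the Hessian reduces to this one by rescaling. For $\rho\in(0,1/2]$, let $\mathcal P_\rho\subset\mathcal P$ be the subclass with $\|\nabla^2V-I\|\le\rho$.

Every law in $\mathcal P$ has an exact knockoff with displacement at least $cp^{-2/3}$. For every fixed $\rho$, some law in $\mathcal P_\rho$ has none with displacement above $Cp^{-2/3}(\log p)^{5/3}$. For this same law, every conditional variance $\operatorname{Var}(X_j\mid X_{-j})$ is close to one when $\rho$ is small, so the counterfeits of the CRT lose essentially nothing.

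#### 1.1.2 Computation: a logarithmic return

With $Q$ oracle calls, the optimal displacement is of order $(\log Q)/p$ until it reaches the limit above. Resampling one randomly chosen coordinate is an exact knockoff with displacement of order $1/p$. A general-purpose exact sampler with polynomially many calls can thus improve on it by at most a logarithmic factor.

#### 1.1.3 Sample size: a polynomial gap

The table summarizes the consequences for detecting regression coefficients of size $b$. Logarithmic factors are omitted, and the knockoff rates are worst case over $\mathcal P_\rho$.

| Method | Displacement | Sample size |
|---|---|---|
| Exact knockoffs, polynomially many calls | $p^{-1}$ | $p/b^2$ |
| Exact knockoffs, unlimited computation | $p^{-2/3}$ | $p^{2/3}/b^2$ |
| PCR, one counterfeit per entry | $1$ | $1/b^2$ |

The paper is organized as follows.

1. Section 2 introduces the sampler and gives its guarantees.
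2. Section 3 gives the matching lower bounds. It also shows that knockoffs degenerate for natural designs, such as rotations of independent logistic variables.
3. Section 4 compares the power of knockoff filters with that of PCR.

All proofs are in the supplementary material.

**Notations.** We write $[p]=\{1,\dots,p\}$, $a\wedge b=\min(a,b)$, and $\|\cdot\|$ for the Euclidean and operator norms. Constants $c,C>0$ may change from line to line. They are absolute, except that they may depend on $\rho$ in statements about $\mathcal P_\rho$. We put $\Delta_j=X_j-\tilde X_j$. For $S\subset[p]$, the vector $x^S$ agrees with $\tilde x$ on $S$ and with $x$ elsewhere. These vectors are the *corners* of the *box* $(x,\tilde x)$. For an exact knockoff,
$$X^S\sim\mu\quad\text{when $S$ is a uniform subset of $[p]$, independent of }(X,\tilde X).\tag{1}$$
An *oracle call* at $x$ returns $\nabla V(x)$ and $V(x)+a$, where $a$ is an unknown constant.

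### 1.2 Related literature on knockoffs and conditional randomization

Candès et al. (2018) gave Gaussian knockoffs and a general sequential construction. Sesia et al. (2019) treated hidden Markov models. The closest work is that of Bates et al. (2021), who characterized all knockoff distributions and built a general Metropolis sampler. They also proved that a sampler valid for arbitrary densities needs a number of oracle calls exponential in the number of coordinates it changes. Our Theorem 3.2 follows their idea of altering the density where the sampler has not looked, but it holds within a smooth class and bounds the displacement. Their work does not determine the largest attainable displacement.

Wang and Janson (2022) showed that the CRT outperforms knockoffs for several statistics under Gaussian designs. Spector and Janson (2022) showed that standard Gaussian constructions can be powerless and proposed better ones. Li and Fithian (2021) bounded the power of every fixed-X knockoff method when the covariance of the least squares estimator has a large, delocalized leading eigenvector. These results concern second moments. The obstruction found here remains when the covariance is arbitrarily close to the identity.

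Approximate knockoffs are studied by Barber et al. (2020) and Fan et al. (2025), among others. Our lower bounds concern the exact definition.

Three techniques are borrowed. Lemma B.1 is a nonlinear version of the cut-norm estimate for random submatrices of Rudelson and Vershynin (2007), and it uses their symmetrization and contraction argument. Conditioning on a Gaussian perturbation comes from proximal sampling (Lee et al., 2021). The net argument for the random function in Section C.1 is the one used for overlaps with product states by Gross et al. (2009).

## 2 The block knockoff sampler

### 2.1 Construction

The sampler takes $X\sim\mu\in\mathcal P$ and an integer $k\ge1$, and proceeds in four steps.

**Choosing a block.** Draw disjoint sets $J,J'\subset[p]$ of size $k$ uniformly at random, independently of $X$. Put $B=J\cup J'$. Only the coordinates in $J$ will move.

**Localizing.** Let $\xi=X_B+G/2$ with $G$ standard normal, and let $\mathcal C=\prod_{l\in B}[\lfloor X_l\rfloor,\lfloor X_l\rfloor+1)$. Given $\mathcal G=(B,X_{-B},\xi,\mathcal C)$, the vector $X_B$ has density
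$$\nu(x)\propto e^{-U(x)}\mathbb I\{x\in\mathcal C\},\qquad U(x)=V(x,X_{-B})+2\|x-\xi\|^2 .$$
Note that $2I\preceq\nabla^2U\preceq6I$.

**Product approximation.** Draw $X^\circ\sim\nu$, independently of $X_B$ given $\mathcal G$. For $l\in B$, let $m_l$ be the conditional density under $\nu$ of coordinate $l$ when the other coordinates equal those of $X^\circ$. Put
$$f(x)=\frac{\nu(x)}{\prod_{l\in B}m_l(x_l)} .$$
We also apply $f$ to vectors in $\mathbb R^p$, through their coordinates in $B$.

**Proposing and accepting.** Draw $\tilde X_l\sim m_l$ independently for $l\in J$, and set $\tilde X_l=X_l$ otherwise. Accept this proposal with probability
$$\min_{S\subset J}f(X^S)\big/f(X).$$
On rejection, return $\tilde X=X$.

### 2.2 Validity and displacement

**Theorem 2.1.** *There is an absolute constant $c_0>0$ such that the following hold for every $\mu\in\mathcal P$ and every integer $1\le k\le c_0p^{1/3}$.*

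*(a) The block sampler returns an exact knockoff, and $|\Delta_j|\le\mathbb I\{j\in J\}$ for all $j$.*

*(b) For every $j\in[p]$, we have $\mathbb E\Delta_j^2\ge ck/p$.*

*(c) The expected number of oracle calls is at most $e^{3k}$.*

The proof is in Section B. The difficulty lies in (b), since acceptance depends on the worst of $2^k$ corners. If $V$ is quadratic, the variation of $\log f$ over the box is controlled by the cut norm of the off-diagonal part of a random submatrix of the Hessian. That norm is $O(k^{3/2}/\sqrt p)$, which suggests the threshold $k\asymp p^{1/3}$.

For general $V$, the Hessian can change from corner to corner. We handle this by releasing the coordinates of $J$ one at a time. The next coordinate to be released is exchangeable with those in the reserve $J'$, so its cost is an average over coordinates that have not moved.

## 3 Limits on exact knockoffs

### 3.1 Unlimited computation

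**Theorem 3.1.** *Fix $\rho\in(0,1/2]$. For all sufficiently large $p$, there is a mean-zero law $\mu\in\mathcal P_\rho$ such that every exact knockoff for $\mu$ satisfies*
$$d(X,\tilde X)\le Cp^{-2/3}(\log p)^{5/3}.$$

The proof is in Section C.1. We construct a set that contains a fixed fraction of the corners of every large box, and then reduce its probability by a smooth tilt. By (1), large boxes must then be rare.

The truncation in the definition of $d$ costs at most a logarithm. For $\mu\in\mathcal P_\rho$, every exact knockoff satisfies
$$\frac1p\,\mathbb E\|X-\tilde X\|^2\le C\big(d(X,\tilde X)\log p+p^{-1}\big),\tag{2}$$
as shown in Section A.

### 3.2 Limited computation

We next consider randomized samplers that receive $X$ and access $\mu$ only through oracle calls.

**Theorem 3.2.** *Suppose that a sampler returns an exact knockoff for every law in $\mathcal P_\rho$. Let $\mu_0\in\mathcal P_{\rho/2}$, for example the standard normal law. If the sampler makes at most $Q$ calls in expectation under $\mu_0$, then its displacement under $\mu_0$ is at most $C\log(Q+2)/p$.*

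The proof is in Section C.2. Let $D_p(Q)$ be the supremum of the worst-case displacement over $\mathcal P_\rho$, among exact samplers that make at most $Q$ calls in expectation on every law in the class. Theorems 2.1, 3.1 and 3.2 give the following.

**Corollary 3.3.** *For all sufficiently large $p$ and all $Q\in[e^3,\infty]$,*
$$c\,\frac{(\log Q)\wedge p^{1/3}}{p}\ \le\ D_p(Q)\ \le\ C\,\frac{(\log Q)\wedge\big(p^{1/3}(\log p)^{5/3}\big)}{p}.$$
*The same bounds hold with $\mathcal P$ in place of $\mathcal P_\rho$.*

### 3.3 Rotated independent sources

The law in Theorem 3.1 is built for the purpose, but vanishing displacement also occurs in a standard model. Let $Z_1,\dots,Z_p$ be i.i.d. from a fixed law $\vartheta$ with mean zero and finite variance, and let $X=O^{\mathsf T}Z$ with $O$ orthogonal. Assume that the matrix with entries $O_{ij}^2-1/p$ has operator norm tending to zero. Normalized Hadamard matrices satisfy this condition. Define
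$$v(\vartheta)=\sup\{v\ge0:\ \vartheta=\vartheta'*\mathsf N(0,v)\text{ for some law }\vartheta'\}.$$

**Theorem 3.4.** *With the supremum taken over all exact knockoffs,*
$$\lim_{p\to\infty}\ \sup\ \frac1p\,\mathbb E\|X-\tilde X\|^2=4v(\vartheta).$$

The proof is in Section C.3. Knockoffs thus retain a constant mean squared displacement exactly when the source law has a Gaussian convolution factor. The logistic, Laplace and Student laws have none, because their characteristic functions decay too slowly. They do have finite Fisher information $\mathcal I(\vartheta)$. The score of $X$ in each coordinate has variance $\mathcal I(\vartheta)$, so the Cramér–Rao and Jensen inequalities give $\mathbb E\operatorname{Var}(X_j\mid X_{-j})\ge1/\mathcal I(\vartheta)$. The counterfeits of the CRT therefore do not degenerate.

## 4 A power analysis of knockoffs and PCR

Consider $n$ independent observations from
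$$X\sim\mu\in\mathcal P_\rho,\qquad Y=b\sum_{j\in S_*}X_j+\varepsilon,\qquad\varepsilon\sim\mathsf N(0,1),\tag{3}$$
where $\varepsilon$ is independent of $X$, $\mathbb EX=0$, $b>0$, $|S_*|=s$ and $sb^2\le1$. Fix a level $q\in(0,1/4]$.

A *knockoff filter* first generates a matrix $\tilde{\mathbf X}$ from the design matrix $\mathbf X$, without using the responses or $S_*$. Exchanging the $j$th columns must preserve the joint law of the two matrices for every $j$. The filter then computes statistics $W_1,\dots,W_p$ such that this exchange flips the sign of $W_j$ and fixes the others. It selects $\hat S=\{j:W_j\ge T\}$, where $T$ is the smallest nonzero $|W_j|$ satisfying
$$1+\#\{j:W_j\le-T\}\le q\,\#\{j:W_j\ge T\}.$$
If there is no such value, then $\hat S=\emptyset$.

For PCR we use two labels and one counterfeit $\tilde X_{ij}\sim\mu(\cdot\mid X_{i,-j})$ per entry. Split the data into $n_g$ groups of equal size. For variable $j$, label each group by the sign of $\sum_i(X_{ij}-\tilde X_{ij})Y_i$ over that group, breaking ties at random. If $\bar\ell_j$ is the mean label, the Pearson statistic of Javanmard and Mehrabi (2021) equals $n_g\bar\ell_j^{\,2}$. We select $j$ when it is at least $2\log(2p/q)$.

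**Theorem 4.1.**

*(a) Suppose that every row of $\tilde{\mathbf X}$ has displacement at most $d$, and let $S_*$ be a uniform subset of size $s$. Then every knockoff filter, even one whose statistics depend on $S_*$, satisfies*
$$\mathbb E\,\frac{|\hat S\cap S_*|}{s}\le\frac4{\sqrt s}+Cb\sqrt{n\,(d\log p+p^{-1})}.$$

*(b) Let $s\ge1/q$, $1\le k\le c_0p^{1/3}$ and $n\ge C(p/k)b^{-2}\log p$. With the block sampler applied to each row, some knockoff filter has $\mathbb P(\hat S=S_*)\ge1-1/p$ for every $S_*$.*

*(c) For every law of $Y\mid X$, PCR selects some null variable with probability at most $q$. Under (3), if $n\ge Cb^{-2}\log(p/q)$, then PCR with groups of a suitable size of order $b^{-2}$ selects all of $S_*$ with probability at least $1-1/p$.*

The proof is in Section D. Each row of an exact knockoff matrix is an exact knockoff, even when the rows are generated jointly. Hence, for the law in Theorem 3.1 and $s\to\infty$, every knockoff filter has vanishing power when
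$$nb^2=o\big(p^{2/3}/(\log p)^{8/3}\big).$$
By (b), $nb^2\ge Cp^{2/3}\log p$ suffices for every $\mu\in\mathcal P_\rho$. For a sampler as in Theorem 3.2, applied row by row with polynomially many calls, power vanishes when $nb^2=o(p/\log^2p)$. PCR needs only $nb^2\ge C\log(p/q)$.

## 5 Conclusion

Exact pairwise exchangeability has a polynomial cost on smooth designs. The optimal displacement is $p^{-2/3}$ up to a logarithmic factor, and below that limit each additional coordinate moved multiplies the necessary number of oracle calls by a constant. Tests that resample one variable at a time avoid both costs, and PCR does so with one counterfeit per entry. We have not determined whether the factor $(\log p)^{5/3}$ in Theorem 3.1 can be removed, and we have not treated discrete covariates.

## References

- Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.
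- Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43.
- Barber, R. F., Candès, E. J. and Samworth, R. J. (2020). Robust inference with knockoffs. *Ann. Statist.* 48.
- Bates, S., Candès, E., Janson, L. and Wang, W. (2021). Metropolized knockoff sampling. *J. Amer. Statist. Assoc.* 116.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.
- Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: 'model-X' knockoffs for high dimensional controlled variable selection. *J. R. Stat. Soc. B* 80.
- Fan, Y., Gao, L., Lv, J. and Xu, X. (2025). Asymptotic FDR control with model-X knockoffs: is moments matching sufficient? arXiv:2502.05969.
- Gross, D., Flammia, S. T. and Eisert, J. (2009). Most quantum states are too entangled to be useful as computational resources. *Phys. Rev. Lett.* 102.
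- Javanmard, A. and Mehrabi, M. (2021). Pearson chi-squared conditional randomization test. arXiv:2111.00027.
- Lee, Y. T., Shen, R. and Tian, K. (2021). Structured logconcave sampling with a restricted Gaussian oracle. *COLT*.
- Li, X. and Fithian, W. (2021). Whiteout: when do fixed-X knockoffs fail? arXiv:2107.06388.
- Rudelson, M. and Vershynin, R. (2007). Sampling from large matrices: an approach through geometric functional analysis. *J. ACM* 54.
- Sesia, M., Sabatti, C. and Candès, E. J. (2019). Gene hunting with hidden Markov model knockoffs. *Biometrika* 106.
- Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell Syst. Tech. J.* 41.
- Spector, A. and Janson, L. (2022). Powerful knockoffs via minimizing reconstructability. *Ann. Statist.* 50.
- Wang, W. and Janson, L. (2022). A high-dimensional power analysis of the conditional randomization test and knockoffs. *Biometrika* 109.

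# Supplementary Materials

## A Technical preliminaries

We use four standard facts. See Bakry et al. (2014), Boucheron et al. (2013) and Slepian (1962).

- **Strong log-concavity.** If $X$ has density proportional to $e^{-U}$ on a convex set and $\nabla^2U\succeq\alpha I$, then $\operatorname{Var}h(X)\le\alpha^{-1}\mathbb E\|\nabla h(X)\|^2$. Also $\mathbb P(|\langle u,X-\mathbb EX\rangle|>t)\le2e^{-\alpha t^2/2}$ for unit vectors $u$.
- **Symmetrization and contraction.** For i.i.d. indices $l_1,\dots,l_m$, independent fair signs $\epsilon_r$, and a bounded family of vectors $u$,
$$\mathbb E\sup_u\sum_r|u_{l_r}|\le m\sup_u\mathbb E|u_{l_1}|+2\,\mathbb E\sup_u\sum_r\epsilon_ru_{l_r}.$$
- **Slepian's inequality.** For centered Gaussian variables with unit variances, $\mathbb P(\max_iZ_i\le t)$ is nondecreasing in the correlations.
- **Hoeffding's inequality.** In particular, if $a_j\in[0,1]$, $a=\sum_ja_j$ and $S$ is a uniform subset, then
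$$\mathbb P\Big(\sum_{j\in S}a_j\le a/4\Big)\le e^{-a/8}.\tag{4}$$

For $\mu\in\mathcal P_\rho$, the first fact applies with $\alpha=1/2$. Since $X_j$ and $\tilde X_j$ have the same law,
$$\mathbb P(|\Delta_j|>t)\le4e^{-t^2/16}.\tag{5}$$
Splitting $\mathbb E\Delta_j^2$ at $\Delta_j^2=32\log p$ proves (2).

**Lemma A.1.** *Let $X\sim\mu\in\mathcal P$. Then $\mathbb Ee^{\tau\partial_jV(X)}\le e^{\tau^2}$ for all real $\tau$. For $|\tau|\le1$ and measurable $h$, we have $\mathbb E|h(X+\tau e_j)|\le e^3\|h\|_{L^2(\mu)}$.*

*Proof.* The ratio $r(x)=\mu(x-\tau e_j)/\mu(x)$ has mean one, and $|\log r-\tau\partial_jV|\le\tau^2$. This gives the first claim, and hence $\mathbb Er^2\le e^{6\tau^2}$. Apply Cauchy–Schwarz to $\mathbb E|h(X+\tau e_j)|=\mathbb E[|h(X)|r(X)]$. ∎

**Lemma A.2.** *If $Z,Z'$ are i.i.d. with a log-concave density $m$ on an interval of length one and $h$ is Lipschitz, then $\mathbb E|h(Z)-h(Z')|\le2\,\mathbb E|h'(Z)|$.*

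*Proof.* Let $F$ be the distribution function. The left side is at most $2\int|h'|F(1-F)$. The function $m\circ F^{-1}$ is concave and nonnegative, and its supremum is at least one. Hence $m\ge F\wedge(1-F)\ge F(1-F)$. ∎

## B Proofs of Section 2

Fix $j\in[p]$ and write $H=\nabla^2V$. We take $c_0$ small enough that $k\le p/6$.

### B.1 Two lemmas

**Lemma B.1.** *Let $I'$ and $E$ be disjoint uniform subsets of $[p]\setminus\{j\}$ of fixed sizes, independent of $X\sim\mu\in\mathcal P$. Put $I=I'\cup\{j\}$, and assume $|I|\le k$ and $|E|\le2k$. Then*
$$\mathbb E\sup_{y\in X+[-1,1]^I}\ \sum_{l\in E}|\partial_lV(y)-\partial_lV(X)|\le\frac{Ck^{3/2}}{\sqrt p}.$$
*Here $[-1,1]^I$ denotes the vectors supported on $I$ with entries in $[-1,1]$.*

*Proof.* Condition on $(X,I)$. Put $u(y)=\nabla V(y)-\nabla V(X)$, so that $\|u(y)\|\le2\sqrt k$ on the cube. Let $m=|E|$, and draw $l_1,\dots,l_m$ i.i.d. uniformly from $[p]\setminus I$.

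We can generate $E$ by completing $\{l_1,\dots,l_m\}$ at random to a set of size $m$. Given $E$, each $l_r$ is then uniform on $E$. By Jensen's inequality, replacing the sum over $E$ by the sum over $l_1,\dots,l_m$ can only increase the expected supremum. Symmetrization and contraction now bound the quantity in the lemma by
$$\frac{2m\sqrt k}{\sqrt{p-k}}+2\,\mathbb E\big[\phi^I(X)-\phi(X)\big],\tag{6}$$
where
$$w=\sum_r\epsilon_re_{l_r},\qquad\phi=\langle w,\nabla V\rangle,\qquad\phi^K(x)=\sup_{y\in x+[-1,1]^K}\phi(y).$$

For every set $K$, the function $\phi^K$ is $2\|w\|$-Lipschitz. For $i\notin K$,
$$\phi^{K\cup\{i\}}(x)-\phi^K(x)\le\int_{-1}^1|\partial_i\phi^K(x+\tau e_i)|\,d\tau .$$
Lemma A.1 therefore gives, for fixed $w,K,i$,
$$\mathbb E\big[\phi^{K\cup\{i\}}(X)-\phi^K(X)\big]\le C\|\partial_i\phi^K\|_{L^2(\mu)}.\tag{7}$$

We build $I$ one element at a time, starting with $j$. The first step costs at most $C\sqrt{k/p}$ on average, because
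$$\mathbb E(\partial_j\phi(X))^2=\sum_r\mathbb EH_{jl_r}(X)^2\le\frac{4m}{p-1}.$$
Given the $l_r$ and the signs, $I'$ is uniform among the subsets of its size that avoid $j,l_1,\dots,l_m$. Each later element is thus uniform on a set of at least $p/2$ indices. Since $\sum_i\|\partial_i\phi^K\|_{L^2(\mu)}^2\le4\|w\|^2$, the right side of (7) averages to at most $C\|w\|/\sqrt p$.

Finally, $\mathbb E\|w\|^2=m\le2k$. Both terms in (6) are therefore at most $Ck^{3/2}/\sqrt p$. ∎

From now on, run the block sampler conditionally on $j\in J$. For $l\in B$, put $T_l=|\partial_lU(X^\circ)|+6$. This bounds the slope of $\log m_l$ on its unit interval, so
$$e^{-T_l}\le m_l\le e^{T_l},\qquad\mathbb Ee^{2T_l}\le C.\tag{8}$$
For the second bound, note that $(\mathcal G,X^\circ)$ has the law of $(\mathcal G,X_B)$ and that $\partial_lU(X_B)=\partial_lV(X)-2G_l$. Then apply Lemma A.1.

Let $X^{(l)}\in\mathbb R^p$ equal $X^\circ$ on $B\setminus\{l\}$ and $X$ elsewhere.

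**Lemma B.2.** *If $l=j$, or if $l$ is uniform on $B\setminus\{j\}$, then*
$$\mathbb E|\partial_lV(X)-\partial_lV(X^{(l)})|\le C\sqrt{k/p}.$$

*Proof.* Define $\Xi(x)=\partial_lV(x)-\mathbb E[\partial_lV(X)\mid\mathcal G,X_l=x_l]$. Since $X^{(l)}_l=X_l$, the difference in the lemma equals $\Xi(X)-\Xi(X^{(l)})$.

Given $(\mathcal G,X_l)$, the law of $X_{B\setminus\{l\}}$ is strongly log-concave with $\alpha=2$. Hence
$$\mathbb E\,\Xi(X)^2\le\frac12\,\mathbb E\sum_{i\in B\setminus\{l\}}H_{il}(X)^2\le\frac{Ck}p.$$
The last step uses that $B$ is independent of $X$ and that every row of $H$ has norm at most $2$. When $l\ne j$, the term $i=j$ is bounded by averaging over $l$.

Let $\nu_l$ be the $l$th marginal density of $\nu$. By (8), $\nu_l=\mathbb E[m_l\mid\mathcal G]\le\mathbb E[e^{T_l}\mid\mathcal G]$. Given $\mathcal G$, the law of $X^{(l)}_B$ has density $\nu_l(x_l)/\nu(x_l\mid x_{-l})$ with respect to $\nu$. The second moment of this density is
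$$\mathbb E\int\frac{\nu_l^2}{m_l}\le\mathbb E\big[e^{T_l}\,\mathbb E(e^{T_l}\mid\mathcal G)\big]\le C.$$
Cauchy–Schwarz gives $\mathbb E|\Xi(X^{(l)})|\le C\sqrt{k/p}$, which proves the lemma. ∎

### B.2 Proof of Theorem 2.1

*Part (a).* Given $(\mathcal G,X^\circ,J)$, the accepted part of the law of $(X_B,\tilde X_J)$ has density
$$\prod_{l\in B}m_l(x_l)\prod_{l\in J}m_l(\tilde x_l)\ \min_{S\subset J}f(x^S).$$
This is invariant under each exchange. The rejected part is supported on $\tilde X=X$, so it is invariant too. The bound on $\Delta_j$ holds because $X_j$ and $\tilde X_j$ lie in the same unit interval when $j\in J$.

*Part (b).* Condition on $j\in J$. List $J$ as $j_1=j,j_2,\dots,j_k$, with the last $k-1$ elements in random order. Put
$$J_i=\{j_1,\dots,j_i\},\qquad F_i=\min_{S\subset J_i}f(x^S).$$
Let $\mathbb E_m$ denote expectation over $(\mathcal G,X^\circ)$, the list, and independent variables $x_l,\tilde x_l\sim m_l$ for $l\in B$. Set $A_i=\mathbb E_mF_i$. Then $A_0=1$, and $A_k$ is the acceptance probability.

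Take $l=j_{i+1}$ and view $F_i$ as a function of its $l$th coordinate. Then $F_{i+1}=F_i(x_l)\wedge F_i(\tilde x_l)$, so Lemma A.2 gives
$$A_i-A_{i+1}=\tfrac12\mathbb E_m|F_i(x_l)-F_i(\tilde x_l)|\le\mathbb E_m|\partial_lF_i|.\tag{9}$$
In the derivative of $\log f$, the quadratic terms in $U$ cancel. Thus, for $l\in B\setminus J_i$ and $S\subset J_i$,
$$\partial_l\log f(X^S)=-\partial_lV(X^S)+\partial_lV(X^{(l)}).\tag{10}$$
Weighting $\mathbb E_m$ by $f(x)$ gives the actual law of the input and the proposal. Hence (9), (10) and Lemma B.2 give $A_0-A_1\le C\sqrt{k/p}$.

Now let $i\ge1$. The objects $\mathcal G,X^\circ,f$ depend on the block only through $B$. Given them and $J_i$, the index $j_{i+1}$ is uniform on $E=B\setminus J_i$, and $k\le|E|\le2k$. Almost everywhere, the partial derivatives of $F_i$ in the coordinates of $E$ are those of $f$ at one minimizing corner. Since also $F_i\le f(x)$, inequality (9) yields
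$$A_i-A_{i+1}\le\frac1{|E|}\,\mathbb E\max_{S\subset J_i}\sum_{l\in E}|\partial_l\log f(X^S)|,$$
with expectation under the actual law of the input and the proposal. By (10), the right side is at most
$$\frac1{|E|}\,\mathbb E\sup_{y\in X+[-1,1]^{J_i}}\sum_{l\in E}|\partial_lV(y)-\partial_lV(X)|+\frac1{|E|}\,\mathbb E\sum_{l\in E}|\partial_lV(X)-\partial_lV(X^{(l)})|.$$
Lemmas B.1 and B.2 bound each term by $C\sqrt{k/p}$. Summing over $i$,
$$\mathbb P(\text{rejection}\mid j\in J)\le Ck^{3/2}/\sqrt p\le Cc_0^{3/2}.$$

By (8), $m_j$ has variance at least $e^{-T_j}/12$. The proposal is conditionally independent of $X_j$, so its mean squared distance from $X_j$ is at least $\mathbb Ee^{-T_j}/12\ge c$. This squared distance never exceeds one. For small $c_0$ we obtain $\mathbb E[\Delta_j^2\mid j\in J]\ge c/2$. Part (b) follows because $\mathbb P(j\in J)=k/p$.

*Part (c).* Consider sampling from $e^{-U}$ on a unit cube of dimension $r$ with center $z$. Propose from the product density proportional to $e^{-\langle\nabla U(z),x\rangle}$, and accept with probability
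$$\exp\big(-U(x)+U(z)+\langle\nabla U(z),x-z\rangle\big)\in[e^{-3r/4},1].$$
This is exact and takes at most $1+e^{3r/4}$ calls in expectation. We use it once with $r=2k$ and $k$ times with $r=1$. The final acceptance ratio takes $2^k+2k$ further calls. The total is at most $e^{3k}$. ∎

## C Proofs of Section 3

### C.1 Proof of Theorem 3.1

Let $K$ be a large constant depending on $\rho$, and set
$$R=Kp^{1/3}(\log p)^{5/3},\qquad\omega^2=\frac{32\log p}R,\qquad\lambda^2=\frac R8,\qquad\sigma=\frac{5\log p}\lambda .$$
Throughout, $p$ is sufficiently large. Let $g$ be a standard normal vector in $\mathbb R^{2^p}$, and define
$$\psi(x)=\Big\langle g,\ \bigotimes_{j=1}^p(\cos\omega x_j,\ \sin\omega x_j)\Big\rangle .$$
This is a centered Gaussian process with covariance
$$\mathbb E\,\psi(x)\psi(y)=\prod_j\cos\omega(x_j-y_j)=\mathbb E_\epsilon\cos\big(\omega\langle\epsilon,x-y\rangle\big),\tag{11}$$
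where $\epsilon$ is a vector of independent fair signs.

**Step 1: uniform bounds.** Let $F$ be any function of the same form as $\psi$, with an arbitrary coefficient vector. It has period $2\pi/\omega$ in each coordinate, and $\partial_jF(x)=\omega F(x+\pi e_j/(2\omega))$. Hence
$$|F(x)-F(y)|\le\omega\|F\|_\infty\|x-y\|_1.\tag{12}$$
Let $\Gamma$ be the grid with spacing $2\pi/(\omega p^3)$. It has $p^{3p}$ points modulo periods, and (12) gives $\|F\|_\infty\le2\max_\Gamma|F|$.

For a unit vector $u$, the function $u^{\mathsf T}\nabla^2\psi(x)u$ has this form. By (11), its variance is $\omega^4\mathbb E\langle\epsilon,u\rangle^4\le3\omega^4$. Take a union bound over $\Gamma$ and a $1/4$-net of the unit sphere with at most $9^p$ points. With probability $1-o(1)$,
$$\|\psi\|_\infty\le C_1\sqrt{p\log p},\qquad\sup_x\|\nabla^2\psi(x)\|\le C_1\omega^2\sqrt{p\log p},\tag{13}$$
where $C_1$ is absolute.

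**Step 2: every large box meets $\{\psi\ge\lambda\}$.** Call a box $(x,\tilde x)$ *large* if $|x_j-\tilde x_j|\le1/\omega$ for all $j$ and the weights $a_j=(x_j-\tilde x_j)^2\wedge1$ sum to at least $R$. Put $N=\lceil p^3e^{\lambda^2/2}\rceil$, which is at most $e^{R/8}$. We claim that, with probability $1-o(1)$,
$$\text{every large box satisfies }\ 2^{-p}\,\#\{S:\psi(x^S)\ge\lambda\}\ge1/N.\tag{14}$$

First fix a large box. By (4), a greedy choice gives sets $S_1,\dots,S_N$ with $\sum_{j\in S_i\triangle S_{i'}}a_j>R/4$ whenever $i\ne i'$. Fix $S\subset[p]$. Since $0\le\cos t\le e^{-t^2/2}$ for $|t|\le1$, the variables $\psi(x^{S\triangle S_i})$ have pairwise correlations at most $e^{-\omega^2R/8}=p^{-4}$.

Compare them by Slepian's inequality with $p^{-2}Z_0+\sqrt{1-p^{-4}}\,Z_i$, where $Z_0,\dots,Z_N$ are independent standard normals. Writing $\bar\Phi$ for the normal tail function, we get
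$$\mathbb P\Big(\max_i\psi(x^{S\triangle S_i})\le\lambda+\tfrac1p\Big)\le\bar\Phi(p)+\big(1-\bar\Phi(\lambda+3/p)\big)^N\le2e^{-p^2/2}.$$
The last step uses $\bar\Phi(\lambda+3/p)\ge e^{-\lambda^2/2}/p$, which holds for $1\le\lambda\le\sqrt p$ and large $p$.

Suppose the maximum exceeds $\lambda+1/p$ for every $S$. For uniform $S$, each $S\triangle S_i$ is uniform. Averaging over $S$ shows that at least a fraction $1/N$ of the corners have $\psi>\lambda+1/p$.

To cover all boxes, classify them by the cells of $\Gamma$, modulo periods, that contain $x$ and $\tilde x$. There are at most $p^{6p}$ classes. Choose one large representative from each class that contains a large box. The preceding conclusion fails for some representative with probability at most $2p^{6p}2^pe^{-p^2/2}=o(1)$. By (12) and (13), the values of $\psi$ at corresponding corners of two boxes in the same class differ by at most $1/p$. This proves (14).

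**Step 3: the law $\mu$.** Let $\gamma$ be the standard normal law on $\mathbb R^p$. By Markov's inequality, with probability at least $0.9$,
$$\gamma(\psi\ge\lambda)\le10e^{-\lambda^2/2}.$$
The integral $\int\psi\,d\gamma$ is centered normal with variance at most one, so it is at most $3$ with probability at least $0.99$. Fix a realization satisfying these two bounds, (13) and (14). Define $d\mu\propto e^{-\sigma\psi}d\gamma$.

By (13), $\|\sigma\nabla^2\psi\|\le CK^{-3/2}$ with an absolute constant $C$. Thus $\mu\in\mathcal P_\rho$ when $K$ is large. Since $\sigma\to0$, Jensen's inequality gives $\int e^{-\sigma\psi}d\gamma\ge e^{-3\sigma}\ge1/2$. Therefore
$$\mu(\psi\ge\lambda)\le20e^{-\sigma\lambda-\lambda^2/2}=20p^{-5}e^{-\lambda^2/2}.$$

**Step 4: an arbitrary exact knockoff.** Put $I=\{j:|\Delta_j|\le1/\omega\}$ and $M=\sum_{j\in I}(\Delta_j^2\wedge1)$. If $M\ge R$, then for each choice of $S\setminus I$ the points $X^S$ are the corners of a large box. By (1) and (14),
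$$\mathbb P(M\ge R)\le N\,\mu(\psi\ge\lambda)\le40p^{-2}.$$
By (5), $\mathbb P(j\notin I)\le1/p$. Hence
$$d(X,\tilde X)\le R/p+40p^{-2}+1/p.$$
Translating $\mu$ to have mean zero changes neither the class nor the attainable displacements. ∎

### C.2 Proof of Theorem 3.2

Run the sampler under $\mu_0=e^{-V_0}$. Let $M=\sum_j(\Delta_j^2\wedge1)$, and let $S$ be an independent uniform subset of $[p]$. Fix $R>0$ and put $r=\sqrt R/12$. Let $\mathcal E$ be the event that the input $X$ and all query points are farther than $3r$ from $X^S$.

Condition on the run, and consider any point $y$. In coordinate $j$, one of $X_j,\tilde X_j$ is at distance at least $|\Delta_j|/2$ from $y_j$. If $M\ge R$, then (4) shows that at most a fraction $e^{-R/8}$ of the corners lie within distance $\sqrt R/4=3r$ of $y$. Consequently,
$$\mathbb P_0(M\ge R,\ \mathcal E^c)\le(Q+1)e^{-R/8}.\tag{15}$$

Next choose a smooth radial function $\chi$ with values in $[0,1]$, equal to one on the unit ball and zero outside the ball of radius two. It can be chosen with $\|\nabla^2\chi\|\le C_2$ for an absolute constant $C_2$. For $z\in\mathbb R^p$, define
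$$V_z(x)=V_0(x)+h\,\chi\big((x-z)/r\big),\qquad h=\frac{\rho r^2}{2C_2}.$$
The law $\mu_z=e^{-V_z}/Z_z$ belongs to $\mathcal P_\rho$. Let $\mathcal B_z$ be the ball of radius $r$ around $z$.

Use the same internal randomness and the same additive constant for the oracles $V_0$ and $V_z$. On $\mathcal E\cap\{X^S\in\mathcal B_z\}$, the input and all queries avoid the support of the perturbation. The two runs then coincide, and the input densities differ by the factor $Z_z^{-1}$. The sampler is exact for $\mu_z$, so (1) gives
$$Z_z^{-1}\,\mathbb P_0(\mathcal E,\ X^S\in\mathcal B_z)\le\mu_z(\mathcal B_z)=Z_z^{-1}e^{-h}\mu_0(\mathcal B_z).$$
Cancel $Z_z^{-1}$ and integrate over $z$ with respect to Lebesgue measure. This gives $\mathbb P_0(\mathcal E)\le e^{-h}$. Together with (15),
$$\mathbb P_0(M\ge R)\le e^{-c\rho R}+(Q+1)e^{-R/8}\qquad\text{for every }R>0.$$
Integrating this bound, capped at one, gives $\mathbb E_0M\le C\log(Q+2)$. ∎

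### C.3 Proof of Theorem 3.4

If $\vartheta=\vartheta'*\mathsf N(0,v)$, we can write $X=X'+\sqrt v\,G$ with $G$ standard normal and independent of $X'$. Then $\tilde X=X'-\sqrt v\,G$ is an exact knockoff with $\mathbb E\|X-\tilde X\|^2/p=4v$. This proves the lower bound.

For the upper bound, take any sequence of exact knockoffs. Put
$$A=(X+\tilde X)/2,\qquad D_j=|\Delta_j|/2,\qquad\tau=\|D\|^2/p.$$
Given $(A,D)$, we have $X_j=A_j+\epsilon_jD_j$ with independent fair signs.

The variables $X_j^2$ are uniformly integrable over $j$ and $p$. To see this, split each $Z_i$ into a bounded centered variable and one of small variance. The same then holds for $D_j^2\le(X_j^2+\tilde X_j^2)/2$ and for $\tau$.

Fix $t\in\mathbb R$, and let $\varphi$ be the characteristic function of $\vartheta$. We have $p^{-1}\sum_ie^{\mathrm itZ_i}\to\varphi(t)$ in $L^1$. Taking conditional expectations,
$$\frac1p\sum_ie^{\mathrm it(OA)_i}\prod_j\cos(tO_{ij}D_j)\to\varphi(t)\quad\text{in }L^1.$$

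We may replace each product by $e^{-t^2\tau/2}$, at the cost of three errors.

- Truncating the $D_j$ at a level $K$ in both expressions costs at most $t^2p^{-1}\sum_jD_j^2\mathbb I\{D_j>K\}$, because $|\cos a-\cos a'|\le|a^2-a'^2|/2$. This is uniformly small in $L^1$ for large $K$.
- After truncation, replacing each $\cos a$ by $e^{-a^2/2}$ costs at most $t^4K^4\max_{i,j}O_{ij}^2$, because $|\cos a-e^{-a^2/2}|\le a^4$.
- Replacing $O_{ij}^2$ by $1/p$ in the exponent costs, on average over $i$, at most $t^2K^2\|(O_{ij}^2-1/p)_{i,j}\|$.

The last two errors tend to zero by the assumption on $O$. Thus, if $\hat\varphi$ is the empirical characteristic function of the entries of $OA$,
$$\hat\varphi(t)e^{-t^2\tau/2}\to\varphi(t)\quad\text{in probability}.$$

Suppose that $\limsup\mathbb P(\tau\ge v)>0$. On $\{\tau\ge v\}$, the function $\hat\varphi(t)e^{-t^2(\tau-v)/2}$ is a characteristic function. On any finite set of arguments, $\varphi(t)e^{vt^2/2}$ is therefore a limit of characteristic functions, so it is positive definite. It is also continuous and equals one at zero. Bochner's theorem gives $v\le v(\vartheta)$. Uniform integrability now yields $\limsup\mathbb E\tau\le v(\vartheta)$. ∎

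## D Proofs of Section 4

### D.1 Proof of Theorem 4.1(a)

Fix $S_*$. Let $\delta_j$ be the total variation distance between the law of $(\mathbf X,\tilde{\mathbf X},\mathbf Y)$ and the law obtained by exchanging the $j$th columns. The exchange preserves the law of the two matrices. For $j\in S_*$, it shifts the conditional mean of $\mathbf Y$ by $b(\tilde{\mathbf X}_j-\mathbf X_j)$. Hence
$$\delta_j\le\frac b2\big(\mathbb E\|\mathbf X_j-\tilde{\mathbf X}_j\|^2\big)^{1/2}.\tag{16}$$

Let $R_1,N_1$ count the $j\in S_*$ with $W_j\ge T$ and $W_j\le-T$, respectively. Define $R_0,N_0$ in the same way outside $S_*$. Set all four to zero if nothing is selected. Since $q\le1/4$, we have $4(N_0+N_1)\le R_0+R_1$, that is,
$$3R_1\le4(R_1-N_1)+(R_0-4N_0).\tag{17}$$

Given $|W|$, the nonzero null signs are independent and fair (Candès et al., 2018). So $R_0-4N_0$ is at most the maximum of a random walk from zero with equally likely steps $+1$ and $-4$. The quantity $(3/2)^{\text{position}}$ is a supermartingale, so this maximum has mean at most $\sum_{m\ge1}(2/3)^m=2$.

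Next condition on $|W|$ and reveal the signs of the $W_j$, $j\in S_*$, in decreasing order of magnitude. Then $R_1-N_1$ is a partial sum of these signs. Decompose the partial sums into a martingale and a predictable drift. By Doob's inequality, the maximum of the martingale has mean at most $2\sqrt s$.

The expected sum of the absolute drift increments equals $\sum_{j\in S_*}\mathbb E[h_j\operatorname{sign}W_j]$, where $h_j$ is the sign of the drift increment at the step that reveals $j$. The variable $h_j$ depends only on $|W|$ and the other signs, so it is invariant under exchanging the $j$th columns. That exchange flips $\operatorname{sign}W_j$. It follows that $\mathbb E[h_j\operatorname{sign}W_j]\le\delta_j$.

Substituting into (17),
$$\mathbb ER_1\le\frac43\Big(2\sqrt s+\sum_{j\in S_*}\delta_j\Big)+\frac23 .$$
Divide by $s$, average over $S_*$, and apply (16), Jensen's inequality and (2). ∎

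### D.2 Proof of Theorem 4.1(b) and (c)

Put $t=k/p$ for the block sampler and $t=1$ for PCR counterfeits. In both cases,
$$\mathbb E\Delta_j^2\ge ct,\qquad\mathbb E[\Delta_j^2Y^2]\le Ct.$$
For the block sampler, this follows from Theorem 2.1, the independence of $J$ and $Y$, and $\mathbb EY^2\le3$. For counterfeits, it follows from the Cramér–Rao bound $\operatorname{Var}(X_j\mid X_{-j})\ge1/2$ and bounded fourth moments.

For $j\in S_*$, the variable $Y-b\Delta_j/2$ is unchanged when $X_j$ and $\tilde X_j$ are exchanged with $\varepsilon$ held fixed. Therefore
$$\mathbb E[\Delta_jY]=b\,\mathbb E\Delta_j^2/2\ge cbt.$$
Use groups of size $\lceil C_3/(tb^2)\rceil$, and label each group by the sign of $\sum_i\Delta_{ij}Y_i$. For the knockoff filter, a zero sum receives label zero. If $C_3$ is large, Chebyshev's inequality shows that each label has mean at least $0.8$ for $j\in S_*$. For $j\notin S_*$, each label has mean zero by symmetry.

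The assumptions on $n$ make $n_g$ at least a large multiple of $\log p$ in (b), and of $\log(p/q)$ in (c). By Hoeffding's inequality, with probability at least $1-1/p$,
$$\bar\ell_j>1/2\ \text{ for all }j\in S_*,\qquad|\bar\ell_j|<1/2\ \text{ for all }j\notin S_*.$$

For (b), take $W_j=\bar\ell_j\,\mathbb I\{|\bar\ell_j|\ge1/2\}$. These statistics have the required sign-flip property. On the event above, the filter selects exactly $S_*$, because $qs\ge1$.

For (c), on the same event every $j\in S_*$ has $n_g\bar\ell_j^{\,2}\ge n_g/4\ge2\log(2p/q)$, and so is selected. Finally, under $H_j$ the labels are independent fair signs, whatever the law of the response. Hoeffding's inequality bounds the probability of selecting $j$ by $q/p$, and a union bound completes the proof. ∎
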